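# Asymptotic equivalence between a stochastic differential equation driven by fBm and a mixed Gaussian regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stochastic differential equation driven by fractional Brownian motion with Hurst index $H$ is observed at $n$ equidistant times. Its drift and its diffusion coefficient $\sigma$ are unknown functions. In dimension one and for every $H\in(0,1)$, we prove that this experiment is asymptotically equivalent, in Le Cam's sense, to a Gaussian regression for $\log\sigma$ whose design is a sparse subsample of the path. For $H\ge1/2$, which includes ordinary diffusions, the equivalence holds over Hölder balls of order $s$ if and only if $s>1/(2H)$. For $H>1/2$ and in any dimension, an explicit linear map turns the sample into the subsample and conditionally independent Gaussian variables, up to a polynomially small error in total variation.

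**Keywords:** fractional Brownian motion, stochastic differential equation, diffusion coefficient, Le Cam distance, mixed normality, weighted power variation.

## 1 Introduction

The object of this paper is the equation
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t,\qquad X_0=0,\quad t\in[0,1],\tag{1.1}$$
where $B$ is a $d$-dimensional fractional Brownian motion (fBm) with known Hurst index $H$. The data are $X^n_j=X_{j/n}$, $0\le j\le n$.

For $H=1/2$, the estimation of $\sigma$ from such data goes back to [FZ93], [GJ93] and [Jac00]. For $H>1/2$ and $d=1$, a standard statistic is the weighted power variation
$$S_n=n^{2kH-1}\sum_{j=1}^{n-1}\phi(X^n_j)\,(X^n_{j+1}-2X^n_j+X^n_{j-1})^{2k}.$$
It converges to $S_\infty=C_k\int_0^1(\phi\sigma^{2k})(X_t)\,dt$, where $C_k=(2k-1)!!\,v_H^k$ and $v_H=4-2^{2H}$. León and Ludeña [LL07] proved that $\sqrt n(S_n-S_\infty)$ is asymptotically mixed normal. Yamagishi [Yam24], using the theory of [NY19], found the correction of order $n^{-1/2}$ to its distribution.

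These results treat one statistic at a time. We ask whether the whole sample has a mixed normal approximation, valid for all statistical procedures at once. Le Cam's asymptotic equivalence makes this precise: equivalent experiments have asymptotically the same risks in every decision problem with bounded loss.

For finite-dimensional parameters, the corresponding local theory is known for diffusions [Gob01] and for fractional Gaussian noise [BF18]. Nonparametric equivalence is known for regression [BL96], density estimation [Nus96], regression with fractional noise [SH14], and deterministic volatility observed with noise [Rei11]. For diffusions, [DR06] and [GL14] treat an unknown drift with $\sigma$ known.

Grama and Nussbaum [GN98, Section 1] proposed their theorem on independent Gaussian variables with unknown variances as a first step towards a state-dependent unknown $\sigma$. Genon-Catalot and Larédo [GL14], who compare a diffusion with its Euler scheme, also single out unknown $\sigma$ as an important open problem. We know of no equivalence with a Gaussian or mixed Gaussian experiment for such a $\sigma$, even when $H=1/2$.

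There are two obstacles. The points at which $\sigma$ is sampled are produced by the same noise that carries the information about $\sigma$. Moreover, for $H\ne1/2$ the process is not Markov. We deal with both by revealing the sample from coarse scales to fine ones, instead of in the order of time.

### 1.1 Main result and high-level plan

We work under one of two conditions.

**Assumption 1.1.**

(A) $d=1$, $H\in(0,1)$, and $(\sigma,b)$ ranges over $\Theta=\Sigma\times\{b:\|b\|_{C^{s_0}}\le R\}$. Here $\Sigma=\{\sigma>0:\|\log\sigma\|_{C^s}\le R\}$, $s,R>0$ and $(1-\frac1{2H})_+<s_0\le1$.

(B) $d\ge1$, $H>1/2$, $\sigma$ takes values in the invertible $d\times d$ matrices, and $\|\sigma\|_{C^3}$, $\|b\|_{C^3}$, $\|\sigma^{-1}\|_\infty$ are at most $R$.

Under (B), equation (1.1) is a Young equation. Under (A), put $\Psi_\sigma(x)=\int_0^x du/\sigma(u)$ and $\Phi_\sigma=\Psi_\sigma^{-1}$. The solution is defined by the Lamperti transform:
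$$X=\Phi_\sigma(\tilde X),\qquad d\tilde X_t=g(\tilde X_t)\,dt+dB_t,\qquad g=(b/\sigma)\circ\Phi_\sigma.\tag{1.2}$$
In the range of Theorem 1.2 (i), this is a Young solution for $H>1/2$ and the Stratonovich solution for $H=1/2$.

Let $\ell=\ell_n\in[2,n]$ be a power of two, and set
$$m=\lfloor n/\ell\rfloor,\qquad \mathcal S=\{0,\ell,\dots,m\ell\},\qquad \underline j=\ell\lfloor j/\ell\rfloor .$$
We call $X^n_{\mathcal S}$ the *skeleton*. Let $\zeta_j$ be independent standard normal variables, independent of $X$. We compare three experiments:

- $\mathcal E_n$: observe $X^n_0,\dots,X^n_n$.
- $\mathcal V_n$: observe the skeleton and $\sigma(X^n_{\underline j})\zeta_j$ for $j\notin\mathcal S$.
- $\mathcal G_n$ (for $d=1$): observe the skeleton and
$$Y_j=\log\sigma(X^n_{\underline j})+2^{-1/2}\zeta_j,\qquad j\notin\mathcal S.$$

Given the skeleton, $\mathcal G_n$ is a Gaussian regression whose noise level does not depend on $H$. Define
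$$s_H=\max\Big\{\frac1{2H},\frac1{4H^2}\Big\},\qquad a=s\wedge1,\qquad \gamma=\frac{1+2aH}{2aH(1+2sH)} .$$
If $s>s_H$, then $\gamma<1$.

**Theorem 1.2.** *Assume* (A).

(i) *Let $s>s_H$, and let $m\ge n^{\gamma'}$ for some $\gamma'>\gamma$. Then the Le Cam distance over $\Theta$ satisfies $\Delta(\mathcal E_n,\mathcal G_n)\to0$.*

(ii) *Let $s\le1/(2H)$, $\ell\to\infty$ and $m\to\infty$. Then $\liminf\Delta(\mathcal E_n,\mathcal G_n)>0$, already over $\Sigma\times\{0\}$.*

The threshold is therefore exact for all $H\ge1/2$. For ordinary diffusions it is $s=1$, rather than the value $1/2$ familiar from regression. For $H<1/2$, we leave the range $1/(2H)<s\le1/(4H^2)$ open. Since $\gamma\to0$ as $s\to\infty$, a skeleton of $n^\epsilon$ points suffices for smooth $\sigma$.

Near a fixed $\sigma_0$ the skeleton carries no information about $\sigma$, and we obtain a white noise model.

**Corollary 1.3.** *Assume* (A) *with $s>s_H$. Fix $\sigma_0\in\Sigma$, $L\ge0$, and $u>\gamma/2$ with $u\ge sH/(1+2sH)$. Restrict $\Theta$ by $\|\log(\sigma/\sigma_0)\|_\infty\le n^{-u}(\log n)^L$. Then $\mathcal E_n$ is asymptotically equivalent to the continuous observation on $[0,1]$ of*
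$$dX^0_t=b(X^0_t)\,dt+\sigma_0(X^0_t)\,dB_t,\qquad dY_t=\log\sigma(X^0_t)\,dt+(2n)^{-1/2}dB'_t,$$
*where $X^0_0=0$ and $B'$ is an independent Brownian motion.*

The value $u=sH/(1+2sH)$ is allowed when $s>1\vee\frac{1+2H}{4H^2}$, for instance when $H\ge1/2$ and $s>2$. The neighborhoods are then much wider than the nonparametric rate $n^{-s/(2s+1)}$.

For $H>1/2$ the reduction to $\mathcal V_n$ is linear, and it does not need the Lamperti transform.

**Theorem 1.4.** *Assume* (B). *There is an explicit linear bijection $X^n\mapsto(X^n_{\mathcal S},(\xi_j)_{j\notin\mathcal S})$, which does not depend on $(\sigma,b)$, such that for every $\epsilon>0$*
$$d_{TV}\Big(\big(X^n_{\mathcal S},(\xi_j)_j\big),\ \big(X^n_{\mathcal S},(\sigma(X^n_{\underline j})\zeta_j)_j\big)\Big)\le C_\epsilon\,n^{1/2+\epsilon}m^{-H}.$$

One consequence is that $S_n$ wastes information.

**Corollary 1.5.** *Assume* (B) *with $d=1$. Let $\phi$ be bounded and Lipschitz, and let $m\asymp n^{\gamma'}$ with $1/(2H)<\gamma'<1$. Put*
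$$\hat S_n=\frac{C_k}{m\,\mathbb E[(\chi^2_{\ell-1})^k]}\sum_{i=0}^{m-1}\phi(X^n_{i\ell})\Big(\sum_{i\ell<j<(i+1)\ell}\xi_j^2\Big)^k .$$
*Then $\sqrt n(\hat S_n-S_\infty)$ converges in law to the centered mixed normal distribution with conditional variance $2k^2C_k^2\int_0^1(\phi\sigma^{2k})^2(X_t)\,dt$. The constant $2k^2C_k^2$ is strictly smaller than the corresponding constant $C_{G_\infty}$ for $S_n$ in* [Yam24].

The plan of the proof is as follows. We condition on the observations with even index and whiten those with odd index, using the precision matrix of fBm. This matrix almost commutes with multiplication by slowly varying sequences. Hence the whitened variables are close in total variation to independent Gaussian variables. Under (A), we first transform the data with a preliminary estimate of $\sigma$ computed from the even observations. Repeating the step $\log_2\ell$ times gives $\mathcal V_n$, from which we pass to $\mathcal G_n$.

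Several ideas are borrowed. The dyadic scheme is Lévy's midpoint construction run backwards. The use of a preliminary estimator follows [Nus96]. Freezing the volatility on blocks, up to a contiguous change of measure, is due to Mykland and Zhang [MZ09] for $H=1/2$. Part (ii) of Theorem 1.2 is in the spirit of [BZ98].

Section 2 collects the tools, Section 3 gives the main argument, and Section 4 proves three deferred lemmas.

### 1.2 Notations

- $\|f\|_{C^s}$ is the sum of the supremum norms of the derivatives of order less than $s$ and the Hölder seminorm of order $s+1-\lceil s\rceil$ of the last of them.
- Constants $C,c>0$ depend only on $H,d,s,s_0,R$ and auxiliary quantities that have been fixed. All estimates are for large $n$, uniformly in $(\sigma,b)$.
- $A\lesssim A'$ means $A\le C(\log n)^CA'$.
- $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_{HS}$ are the Euclidean, operator and Hilbert–Schmidt norms, and $\langle k\rangle=1+|k|$.
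- $d_{TV}$ and $\mathrm{KL}$ are the total variation distance and the relative entropy. Applied to random vectors, they refer to the laws. Pinsker's inequality is $d_{TV}\le(\mathrm{KL}/2)^{1/2}$.
- For $f=(f_0,\dots,f_N)$ we write $\Delta^{(2)}_if=f_{i+1}-2f_i+f_{i-1}$ and
$$[f]=\max_{i\ne k}\frac{|f_i-f_k|}{|i-k|^H},\qquad [f]_j=\max_{i\ne k}\frac{|f_i-f_k|}{|i-k|^H\,(|i-j|\vee|k-j|)^H}.$$

## 2 Preliminaries

### 2.1 Le Cam distance and Gaussian comparison

For experiments $\mathcal E=(P_\vartheta)$ and $\mathcal G=(Q_\vartheta)$, let $\delta(\mathcal E,\mathcal G)=\inf_K\sup_\vartheta d_{TV}(KP_\vartheta,Q_\vartheta)$, where $K$ runs over Markov kernels. The Le Cam distance is $\Delta(\mathcal E,\mathcal G)=\delta(\mathcal E,\mathcal G)\vee\delta(\mathcal G,\mathcal E)$. We use the Gaussian variance case of [GN98], in the discrete form provided by [BL96].

**Theorem 2.1** ([GN98], [BL96]). *Let $\alpha>1/2$, and let $F$ range over a ball of $C^\alpha[0,1]$. The experiments of observing $(e^{F(i/n)}\zeta_i)_{i\le n}$ and $(F(i/n)+2^{-1/2}\zeta_i)_{i\le n}$ are asymptotically equivalent.*

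For a standard normal vector $\zeta$ and square matrices $G,D$ with $D$ invertible,
$$d_{TV}(\mu+G\zeta,\,D\zeta)\le C\|D^{-1}\|\,\big(|\mu|+\|G-D\|_{HS}\big),\tag{2.1}$$
where $C$ is absolute. When $\|D^{-1}G-I\|_{HS}\le1/2$, this follows from the Gaussian entropy formula and Pinsker's inequality. Otherwise it is trivial. We also need a standard change of variables.

**Lemma 2.2.** *Let $Z=(Z_1,\dots,Z_N)$ be Gaussian in $(\mathbb R^d)^N$ with mean $\mu$ and covariance $A^{-1}$. Let $e_j(z_1,\dots,z_j)\in\mathbb R^d$ be Borel, of at most linear growth, and continuously differentiable in $z_j$ with $\|\partial_je_j\|\le1/2$. Then*
$$\mathrm{KL}(Z+e(Z)\,\|\,Z)=\tfrac12\mathbb E[e^\top Ae]+\sum_j\mathbb E\big[\operatorname{tr}\partial_je_j-\log\det(I+\partial_je_j)\big].$$
*The last sum is at most $C\sum_j\mathbb E\|\partial_je_j\|^2$.*

*Proof.* The map $z\mapsto z+e(z)$ is a triangular bijection. Changing variables one coordinate at a time gives
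$$\mathrm{KL}=\mathbb E\Big[(Z-\mu)^\top Ae+\tfrac12e^\top Ae-\sum_j\log\det(I+\partial_je_j)\Big].$$
Integration by parts in each $z_j$ gives $\mathbb E[(Z-\mu)^\top Ae]=\sum_j\mathbb E\operatorname{tr}\partial_je_j$. ∎

### 2.2 Fractional Brownian motion

Let $N\ge2$, and let $W=(W_0,\dots,W_N)$ be an fBm at integer times. Define the symmetric matrix $\Gamma=(\Gamma_{ij})_{0\le i,j\le N}$ by
$$f^\top\Gamma f=(f_i-f_0)_{i\ge1}^\top\operatorname{Cov}(W_1,\dots,W_N)^{-1}(f_i-f_0)_{i\ge1}.$$
In dimension $d$ it acts on each coordinate separately. Let $E$ and $O$ be the sets of even and odd indices, and put $\Omega=(\Gamma_{ij})_{i,j\in O}$. Write
$$W=\bar W+\beta,\qquad \bar W=\mathbb E[W\mid W_E].$$
Then $\beta_E=0$, the vector $\beta_O\sim N(0,\Omega^{-1})$ is independent of $W_E$, and
$$(\Gamma\bar W)_O=0.\tag{2.2}$$
The increments of $\bar W$ and $\beta$ have variances no larger than those of $W$. By a union bound, for $N\le n$ the three quantities $[W]$, $[\bar W]$, $[\beta]$ are less than $\log n$ with probability $1-O(n^{-1})$.

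**Lemma 2.3.** *The following hold with constants independent of $N$.*

(i) *$\|\Gamma\|\le C$, $\|\Omega^{-1}\|\le C$, and $f^\top\Gamma f\le CN[f]^2$.*

(ii) *There are numbers $\kappa_j$ with $\sum_j\kappa_j^2\le CN$ such that $|(\Gamma f)_j|\le\kappa_j[f]_j$ for all $f$ and $j$.*

(iii) *If $H>1/2$ and $\mathbf t=(0,1,\dots,N)$, then $|\Gamma\mathbf t|\le CN^{1/2-H}\log N$.*

The proof is in Section 4.1.

The next lemma handles the drift. Under (A) with $s>s_H$, the functions $g$ in (1.2) lie in a closed ball $\mathcal D$ of $C^{s_1}$, where $s_1=s_0\wedge s>(1-\frac1{2H})_+$. This ball is compact for locally uniform convergence.

**Lemma 2.4.** *The law of $\tilde X$ has a density $Z_g$ with respect to that of $B$, and $g\mapsto Z_g$ is continuous from $\mathcal D$ to $L^1$. In particular, $\{Z_g\}$ is uniformly integrable. If $Z_g^{\mathcal S}=\mathbb E[Z_g\mid B_{i/n},\,i\in\mathcal S]$ and $m\to\infty$, then $\sup_g\mathbb E|Z_g-Z_g^{\mathcal S}|\to0$.*

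*Proof.* By [NO02], equation (1.2) is well posed and the density is
$$Z_g=\exp\Big(\int_0^1u_g\,dB^\circ-\frac12\int_0^1u_g^2\,dt\Big),\qquad u_g=K_H^{-1}\int_0^\cdot g(B_t)\,dt .$$
Here $B^\circ$ and $K_H$ are the Brownian motion and the operator in the Volterra representation of $B$. The explicit formula for $K_H^{-1}$ in [NO02] gives $\|K_H^{-1}\int_0^\cdot v\,dt\|_{L^2}\le C\|v\|_{C^\alpha}$ for $\alpha>(H-\frac12)_+$. Choose such an $\alpha$ below $s_1H$.

If $g_k\to g$ in $\mathcal D$, then $g_k(B)\to g(B)$ in $C^\alpha$ almost surely. Hence $Z_{g_k}\to Z_g$ in probability, and in $L^1$ by Scheffé's lemma.

By compactness, for each $\epsilon>0$ finitely many bounded Lipschitz functionals of the path approximate all the $Z_g$ within $\epsilon$ in $L^1$. Evaluating them at the polygonal interpolation of $(B_{i/n})_{i\in\mathcal S}$, kept constant after its last node, proves the last claim. ∎

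### 2.3 Whitening of the odd sites

For $u=(u_0,\dots,u_N)$ define
$$\mathsf Tu=\Omega^{-1/2}(\Gamma u)_O .$$
The linear map $u\mapsto(u_E,\mathsf Tu)$ is a bijection.

**Proposition 2.5.** *Let $D_j$, $j\in O$, be $d\times d$ matrices with $\|D_j^{-1}\|\le C$ and $\|D_i-D_j\|\le\lambda|i-j|^H$. Let $U_E=\bar u_E$ and $U_j=\bar u_j+D_j\beta_j$ for $j\in O$, where $\bar u$ is deterministic. Then*
$$d_{TV}\big(\mathsf TU,\,(D_j\zeta_j)_{j\in O}\big)\le C\big(\lambda\sqrt N+|(\Gamma\bar u)_O|\big).$$

*Proof.* Let $D$ be the block diagonal matrix with blocks $D_j$. Then $\mathsf TU$ has the law of $\mathsf T\bar u+\Omega^{1/2}D\Omega^{-1/2}\zeta$.

The vector $f_i=\operatorname{sgn}(\Gamma_{ij})|i-j|^H$ has $[f]_j\le2$. Lemma 2.3 (ii) therefore gives $\sum_i|\Gamma_{ij}||i-j|^H\le2\kappa_j$, and so
$$\|\Omega D-D\Omega\|_{HS}^2=\sum_{i,j\in O}\Gamma_{ij}^2\|D_i-D_j\|_{HS}^2\le C\lambda^2N.$$
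In an eigenbasis of $\Omega$ with eigenvalues $\omega_k\ge c$, the commutators of $D$ with $\Omega$ and with $\Omega^{1/2}$ have entries $(\omega_k-\omega_l)D_{kl}$ and $(\sqrt{\omega_k}-\sqrt{\omega_l})D_{kl}$. Hence $\|\Omega^{1/2}D\Omega^{-1/2}-D\|_{HS}\le C\lambda\sqrt N$. Now apply (2.1). ∎

## 3 Asymptotic equivalence

### 3.1 Dyadic decomposition of the sample

For $0\le p\le\log_2\ell$, *level* $p$ has step $h=2^p/n$, size $N=\lfloor1/h\rfloor$ and data $x^{(p)}=(X_{ih})_{0\le i\le N}$. Note that $h\le1/m$. The even part of $x^{(p)}$ is $x^{(p+1)}$, and the last level is the skeleton.

Within a level we write $x=x^{(p)}$ and $W_t=h^{-H}B_{ht}$. We denote by $x_j^*$ the last skeleton value before time $jh$.

**Lemma 3.1.** *For each $p<\log_2\ell$, let $x\mapsto(x_E,\xi^{(p)})$ be a Borel bijection, not depending on $(\sigma,b)$, such that*
$$d_{TV}\Big((x_E,\xi^{(p)}),\ \big(x_E,(\sigma(x_j^*)\zeta_j)_{j\in O}\big)\Big)\le\varepsilon_p.\tag{3.1}$$
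*Then the composition of these maps is a bijection that keeps the skeleton. It sends the law in $\mathcal E_n$ to within $\sum_p\varepsilon_p$ of the law in $\mathcal V_n$.*

*Proof.* Replace $\xi^{(0)},\xi^{(1)},\dots$ by their Gaussian counterparts one at a time, in this order. At stage $p$, the vectors already replaced are generated from the skeleton and independent noise. The vectors of higher levels are functions of $x_E$. So the laws before and after stage $p$ are images of the two laws in (3.1) under one Markov kernel. ∎

### 3.2 Reduction to independent Gaussian variables

In Sections 3.2 and 3.3 we assume the hypotheses of Theorem 1.2 (i), and take $b=0$. Thus $X=\Phi_\sigma(B)$.

**Lemma 3.2.** *Fix a level with step $h$, and put $w=h^{H/(1+2sH)}$. Let $I=[\min_ix_i,\max_ix_i]$, and let $I^+$ be its $w$-neighborhood. There is an estimator $\hat\sigma=\hat\sigma(x)$, with countably many values in $\Sigma$, such that with probability at least $1-Cw$ the function $\theta=\log(\sigma/\hat\sigma)$ satisfies*
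$$|\theta(z)|\lesssim w^s,\qquad |\theta(z)-\theta(z')|\lesssim w^{s-a}|z-z'|^a\qquad(z,z'\in I^+).\tag{3.2}$$

The proof is in Section 4.2.

**Proposition 3.3.** *We have $\Delta(\mathcal E_n,\mathcal V_n)\to0$ over $\Sigma\times\{0\}$, by means of a bijection that keeps the skeleton.*

*Proof.* Fix a level $p<\log_2\ell$. Take $\hat\sigma$, $w$ and $I^+$ from Lemma 3.2 applied to $x_E$. Define
$$U_i=h^{-H}\Psi_{\hat\sigma}(x_i),\qquad \xi^{(p)}_j=\hat\sigma(x_j^*)\,(\mathsf TU)_j .$$
The map $x\mapsto(x_E,\xi^{(p)})$ is a bijection. Moreover $U_i=\varphi(W_i)$, where $\varphi(0)=0$ and $\varphi'(y)=\exp\theta(\Phi_\sigma(h^Hy))$.

Condition on $W_E$, and suppose that (3.2) holds and $[\bar W]\le\log n$. This fails with probability $O(w)$. Since $h^H\log n=o(w)$, all points $\Phi_\sigma(h^H(\bar W_i+t))$ with $|t|\le\log n$ belong to $I^+$.

We may therefore extend $\theta$ by constants outside $I^+$ and redefine $\varphi$ accordingly. This changes $U$ with probability $O(n^{-1})$. Now $\|\log\varphi'\|_\infty\to0$, and for all real $y,y'$,
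$$|\varphi'(y)-\varphi'(y')|\lesssim\lambda|y-y'|^a,\qquad \lambda=w^{s-a}h^{aH}.$$

*Linearization.* Put $\bar u_i=\varphi(\bar W_i)$ and $D_j=\varphi'(\bar W_j)$. For odd $j$,
$$U_j=\bar u_j+D_j\big(\beta_j+e_j(\beta_j)\big),$$
where $e_j(0)=0$, $|e_j'|\le1/2$ and $|e_j'(t)|\lesssim\lambda|t|^a$. By Lemmas 2.2 and 2.3 (i), deleting the $e_j$ costs $\lesssim\lambda\sqrt N$ in total variation.

*Whitening.* By (2.2), $(\Gamma\bar u)_j=(\Gamma(\bar u-D_j\bar W))_j$ for odd $j$. The increment of $\bar u-D_j\bar W$ from $k$ to $i$ is
$$\int_{\bar W_k}^{\bar W_i}\big(\varphi'(y)-\varphi'(\bar W_j)\big)\,dy,$$
so $[\bar u-D_j\bar W]_j\lesssim\lambda$. Lemma 2.3 (ii) gives $|(\Gamma\bar u)_O|\lesssim\lambda\sqrt N$. Also $|D_i-D_j|\lesssim\lambda|i-j|^H$. By Proposition 2.5, we may replace $\mathsf TU$ by $(D_j\zeta_j)_j$ at cost $\lesssim\lambda\sqrt N$.

*Passage to the skeleton.* By (3.2),
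$$\Big|\log\frac{\hat\sigma(x_j^*)D_j}{\sigma(x_j^*)}\Big|=\big|\theta(\Phi_\sigma(h^H\bar W_j))-\theta(x_j^*)\big|\lesssim w^{s-a}m^{-aH}.$$
By (2.1), replacing $\hat\sigma(x_j^*)D_j$ by $\sigma(x_j^*)$ costs $\lesssim\sqrt N\,w^{s-a}m^{-aH}$. This bound dominates $\lambda\sqrt N$.

Finally, $\sqrt N\,w^{s-a}\asymp N^{aH\gamma}$. Hence (3.1) holds with
$$\varepsilon_p\lesssim(n^\gamma/m)^{aH}+m^{-H/(1+2sH)}.$$
There are at most $\log_2n$ levels, so Lemma 3.1 completes the proof. ∎

### 3.3 From variances to regression

**Proposition 3.4.** *We have $\Delta(\mathcal V_n,\mathcal G_n)\to0$ over $\Sigma\times\{0\}$, by means of kernels that keep the skeleton.*

*Proof.* We argue conditionally on the skeleton.

*The case $s\le1$.* Here $\gamma=1/(2sH)$ and $\gamma'<1$. Choose $\alpha<H$ with $2s\alpha\gamma'>1$. Let $\bar X$ be the polygonal interpolation of the skeleton, and suppose that its $\alpha$-Hölder seminorm is at most $L$. Then $F=\log\sigma(\bar X)$ lies in a fixed ball of $C^{s\alpha}[0,1]$, and $s\alpha>1/2$.

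List the indices outside $\mathcal S$ as $j_1<\dots<j_{n-m}$. Since $j_i/n=i/(n-m)+O(1/n)$,
$$\sum_i\Big|\log\sigma(X^n_{\underline{j_i}})-F\Big(\frac i{n-m}\Big)\Big|^2\le C_L\,nm^{-2s\alpha}\to0.$$
By (2.1) and Theorem 2.1, the two conditional experiments are asymptotically equivalent. The probability of the excluded skeletons tends to zero as $L\to\infty$, uniformly in $n$ and $\sigma$.

*The case $s>1$.* Apply Lemma 3.2 to the skeleton, and put $r=w^{(s-1)/2}$. With probability tending to one, $|I|\le C\log n$, and both $|\theta|$ and the Lipschitz constant of $\theta$ are at most $r$ on $I$. After removing the known function $\hat\sigma$, we must compare
$$(e^{\theta(z_i)}\zeta_i)_i\qquad\text{and}\qquad(\theta(z_i)+2^{-1/2}\zeta_i)_i .$$
Here $z_1\le\dots\le z_{n-m}$ are the design points, listed with multiplicity.

Starting from the left, split the indices into consecutive groups. Make each group $G$ as long as possible subject to $\nu_G\delta_G\le1/r$, where $\nu_G$ is its size and $\delta_G$ is the diameter of its design points. Replace $\theta$ on each group by its value at the first point. By (2.1), the squared cost in either experiment is at most
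$$Cr^2\sum_G\nu_G\delta_G^2\le Cr|I|.$$

If $G$ is not the last group, let $\delta_G^+$ be the distance from its first point to the first point of the next group. Maximality gives $(\nu_G+1)\delta_G^+>1/r$. So the sum of $1/\nu_G$ over these groups is at most $2r|I|$.

If the last group has size at most $1/r$, its law in either experiment is within $C\sqrt r$ of the law with $\theta=0$, and it can be ignored. Otherwise it adds at most $r$ to $\sum_G1/\nu_G$.

On a group of size $\nu$ with constant $\theta$, the two experiments have sufficient statistics distributed as
$$\theta+\tfrac12\log(\chi_\nu^2/\nu)\qquad\text{and}\qquad\theta+(2\nu)^{-1/2}\zeta .$$
The density of $\frac12\log(\chi^2_\nu/\nu)$ is proportional to $\exp(\nu t-\frac\nu2e^{2t})$. Stirling's formula for its normalizing constant gives
$$\mathrm{KL}\big((2\nu)^{-1/2}\zeta\,\big\|\,\tfrac12\log(\chi_\nu^2/\nu)\big)\le C/\nu.$$
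Summing over the groups, the conditional Le Cam distance is $O(\sqrt{r\log n})$, which tends to zero. ∎

### 3.4 Proof of Theorem 1.2

Denote the laws in $\mathcal E_n$ and $\mathcal G_n$ by $P_{\sigma,b}$ and $Q_{\sigma,b}$.

**Part (i).** Propositions 3.3 and 3.4 give kernels $K_n$ that keep the skeleton and satisfy $\sup_\sigma d_{TV}(K_nP_{\sigma,0},Q_{\sigma,0})\to0$. This distance equals $\mathbb E\,t_\sigma$, where $t_\sigma\in[0,1]$ is the distance between the conditional laws given the skeleton.

We have $Q_{\sigma,b}=Z_g^{\mathcal S}Q_{\sigma,0}$, and $P_{\sigma,b}$ is within $\mathbb E|Z_g-Z_g^{\mathcal S}|$ of $Z_g^{\mathcal S}P_{\sigma,0}$. Since $K_n$ keeps the skeleton,
$$d_{TV}(K_nP_{\sigma,b},Q_{\sigma,b})\le\mathbb E|Z_g-Z_g^{\mathcal S}|+\mathbb E[Z_gt_\sigma].$$
Both terms tend to zero uniformly over $\Theta$, by Lemma 2.4. The same argument applies to the kernels in the opposite direction.

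**Part (ii).** Take $b=0$ and constants $K\ge1$, $\tau>0$. We compare $\sigma\equiv1$ with
$$\sigma_n(z)=\big(1+\tau n^{-1/2}\cos(Kn^Hz)\big)^{-1}.$$
Since $sH\le1/2$, we have $\|\log\sigma_n\|_{C^s}\le C\tau K^s$. In this proof, $C$ does not depend on $K$ or $\tau$.

Apply $n^H\Psi_{\sigma_n}$ to each observation. Under $\sigma_n$ the result is $W$. Under $\sigma\equiv1$ it is $W+e(W)$, where $e_j=\tau n^{-1/2}K^{-1}\sin(KW_j)$. As $\mathbb E\cos^2(KW_j)\to1/2$, Lemmas 2.2 and 2.3 (i) give
$$\mathrm{KL}(P_{1,0}\,\|\,P_{\sigma_n,0})\le\tau^2\big(\tfrac14+CK^{-2}\big)+o(1).$$
Since $8^{-1/2}<0.36$, Pinsker's inequality allows us to fix $K$ so that
$$\limsup d_{TV}(P_{1,0},P_{\sigma_n,0})\le0.36\,\tau .$$

The same computation on the skeleton bounds the relative entropy of the two skeleton laws by $C\tau^2m/n\to0$. Under $\sigma\equiv1$,
$$2\sum_{j\notin\mathcal S}\big(\log\sigma_n(X^n_{\underline j})\big)^2=\frac{\tau^2}n\sum_{j\notin\mathcal S}\big(1+\cos(2KW_{\underline j})\big)+o(1)\longrightarrow\tau^2$$
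in probability. Indeed, the average of the cosines has second moment at most $m^{-2}\sum_{i,k\le m}\exp(-2|i-k|^{2H})=O(1/m)$. Consequently
$$d_{TV}(Q_{1,0},Q_{\sigma_n,0})\to\mathbb P(|\zeta|\le\tau/2).$$

Since $(2\pi)^{-1/2}>0.39$, we can fix $\tau$ so small that this limit is at least $0.39\,\tau$ and $\sigma_n\in\Sigma$. Markov kernels do not increase total variation. Hence $\liminf\delta(\mathcal E_n,\mathcal G_n)\ge0.015\,\tau$. ∎

### 3.5 Proof of Theorem 1.4

We may assume that $m\ge n^{1/(2H)}$ and that $\epsilon$ is small. At each level, set
$$\xi^{(p)}=h^{-H}\mathsf Tx .$$
The map in the theorem is given by $\xi_{2^pj}=\xi^{(p)}_j$ for odd $j$.

Let $i^\circ$ be the largest even integer less than $i$. Define $x'_0=0$ and
$$x'_i=x'_{i-1}+h\,b(x'_{i^\circ})+h^H\sigma(x'_{i^\circ})(W_i-W_{i-1}).\tag{3.3}$$

**Lemma 3.5.** *We have $d_{TV}(x,x')\le Cn^{2\epsilon}h^H\sqrt N$.*

The proof is in Section 4.3. Up to twice this error, it suffices to prove (3.1) with $x'$ in place of $x$.

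For $\alpha<H$, the $\alpha$-Hölder norm of $X$ has moments of all orders, bounded uniformly under (B); see [HN07]. Together with Lemma 3.5, this shows that
$$[\bar W]\le n^\epsilon,\qquad|x'_i-x'_k|\le n^\epsilon(h|i-k|)^H\quad(i,k\in E)$$
outside an event of probability $Cn^{2\epsilon}h^H\sqrt N$. The vector $x'_E$ is a function of $W_E$. We condition on $W_E$ and assume these bounds.

Then $h^{-H}x'$ has the form required in Proposition 2.5, with $D_j=\sigma(x'_{j-1})$, $\lambda=Cn^\epsilon h^H$, $\bar u_0=0$ and
$$\bar u_i-\bar u_{i-1}=h^{1-H}b(x'_{i^\circ})+\sigma(x'_{i^\circ})(\bar W_i-\bar W_{i-1}).$$
For odd $j$, put $f^{(j)}=\bar u-D_j\bar W-h^{1-H}b(x'_{j-1})\mathbf t$ and $G_l=\sigma(x'_{l^\circ})-D_j$. For $i<k$,
$$f^{(j)}_k-f^{(j)}_i=\sum_{i<l\le k}G_l(\bar W_l-\bar W_{l-1})+h^{1-H}\sum_{i<l\le k}\big(b(x'_{l^\circ})-b(x'_{j-1})\big).$$

Here $G_j=0$ and $[G]\le C\lambda$. Since $2H>1$, Young's inequality for sums shows that the first sum differs from $G_k(\bar W_k-\bar W_i)$ by at most $C[G][\bar W](k-i)^{2H}$. For the second sum we use $h^{1-H}(k-i)\le(k-i)^H$. It follows that $[f^{(j)}]_j\le Cn^{2\epsilon}h^H$.

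By (2.2) and Lemma 2.3 (ii), (iii),
$$|(\Gamma\bar u)_O|\le Cn^{2\epsilon}h^H\sqrt N+Ch^{1-H}N^{1/2-H}\log N\le Cn^{2\epsilon}h^H\sqrt N .$$
Proposition 2.5 lets us replace $h^{-H}\mathsf Tx'$ by $(D_j\zeta_j)_j$ at a cost of this order. Each $D_j$ is within $Cn^\epsilon m^{-H}$ of the value of $\sigma$ at the preceding skeleton point.

Hence (2.1) gives (3.1) with $\varepsilon_p=Cn^{2\epsilon}m^{-H}\sqrt N$. The sum of $\sqrt N$ over the levels is $O(\sqrt n)$, and $\epsilon$ is arbitrary. Lemma 3.1 completes the proof. ∎

### 3.6 Proofs of the corollaries

*Proof of Corollary 1.3.* Put $\theta=\log(\sigma/\sigma_0)$ and $\varrho=n^{-u}(\log n)^L$. Choose $m\asymp n^{\gamma'}$ with $\gamma<\gamma'<1\wedge2u$. By Theorem 1.2, it suffices to treat $\mathcal G_n$.

We first replace the skeleton of $X$ by that of $X^0$. Suppose that $b=0$, and let $h=\ell/n$. The map $h^{-H}\Psi_{\sigma_0}$ turns the two skeletons into $W+e(W)$ and $W$. Here $e$ acts on each entry, $e(0)=0$ and $|e'|\le C\varrho$. By Lemmas 2.2 and 2.3 (i), the relative entropy is at most $Cm\varrho^2(1+\mathbb E([W]^2))\to0$.

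For general $b$, let $g_0=(b/\sigma_0)\circ\Phi_{\sigma_0}$. Then $g-g_0\to0$ locally uniformly. By Lemma 2.4 and its proof, $Z_g^{\mathcal S}$ and $Z_{g_0}^{\mathcal S}$ are both within $\epsilon+o(1)$ in $L^1$ of one functional of the interpolated skeleton of $B$. This functional is bounded and Lipschitz, with constants depending only on $\epsilon$. In terms of the data it is evaluated at $\Psi_\sigma(x)$ and at $\Psi_{\sigma_0}(x)$, which differ by at most $C\varrho\max_i|x_i|$. So the two skeleton laws are again at distance $o(1)$.

Next we add the whole path $X^0$ to the observations. Replacing $Z_{g_0}$ by $Z_{g_0}^{\mathcal S}$ costs $o(1)$. After this replacement, the conditional law of the path given its skeleton does not depend on the parameter. Thus the path adds asymptotically no information.

Finally, define $\theta_n$ on $((j-1)/n,j/n]$ to be $\theta(X^0_{\underline j/n})$ if $j\notin\mathcal S$, and $0$ otherwise. Given $X^0$, the regression is equivalent by sufficiency to observing $\theta_n(t)\,dt+(2n)^{-1/2}dB'_t$. Inequality (4.3) below, with $w=n^{-H/(1+2sH)}$, shows that the $a$-Hölder seminorm of $\theta$ is $\lesssim w^{s-a}$. Hence, with probability tending to one,
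$$n\int_0^1\big(\theta_n(t)-\theta(X^0_t)\big)^2dt\lesssim m\varrho^2+(n^\gamma/m)^{2aH}.$$
The right side decays polynomially. By the Cameron–Martin formula we may replace $\theta_n$ by $\theta(X^0)$. Adding the observed function $\log\sigma_0(X^0)$ gives the claim. ∎

*Proof of Corollary 1.5.* Let $\bar S_n=C_km^{-1}\sum_{i<m}(\phi\sigma^{2k})(X^n_{i\ell})$. By Hölder continuity of $X$, we have $\bar S_n-S_\infty=o_P(n^{-1/2})$. By Theorem 1.4, we may compute the law of $\hat S_n-\bar S_n$ in $\mathcal V_n$. There it equals
$$C_km^{-1}\sum_{i<m}(\phi\sigma^{2k})(X^n_{i\ell})\,R_i ,$$
where the $R_i$ are independent copies of $(\chi^2_{\ell-1})^k/\mathbb E[(\chi^2_{\ell-1})^k]-1$, independent of $X$. They satisfy $\ell\,\mathbb ER_i^2\to2k^2$ and $\mathbb ER_i^4=O(\ell^{-2})$. Lyapunov's theorem, applied conditionally on $X$, gives the limit.

The constant $C_{G_\infty}$ in [Yam24, Section 3.2] is a sum of nonnegative terms. Its first term equals $2k^2C_k^2\sum_{i\in\mathbb Z}\rho(i)^2$, where $\rho$ is the autocorrelation of $\Delta^{(2)}W$. Since $\rho(0)=1$ and $\sum_i\rho(i)=0$, we have $\sum_i\rho(i)^2>1$. ∎

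## 4 Technical lemmas

### 4.1 Proof of Lemma 2.3

Extend $W$ to a two-sided fBm on $\mathbb Z$. For a sequence $v$ with $\sum\langle j\rangle^H|v_j|<\infty$ and $\sum v_j=0$, put $W(v)=\sum v_jW_j$ and $\hat v(u)=\sum v_je^{\mathrm iju}$. The spectral representation of fBm gives
$$\mathbb E[W(v)W(v')]=\frac1{2\pi}\int_{-\pi}^\pi\hat v\,\overline{\hat v'}\,\mathsf s\,du,\qquad \mathsf s(u)=C_H\sum_{k\in\mathbb Z}|u+2\pi k|^{-1-2H}.$$

The functions $1/\mathsf s$ and $\log(\mathsf s\,|1-e^{\mathrm iu}|^{1+2H})$ are smooth on the circle away from $0$. Near $0$, each is a smooth function plus one whose $p$-th derivative is $O(|u|^{1+2H-p})$ for every $p\ge0$. A dyadic partition of unity and integration by parts show that their Fourier coefficients, denoted by $q_k$ and $\mu_k$ respectively, are $O(\langle k\rangle^{-2-2H})$. Note that $q$ is even and $\sum q_k=0$.

**Representation of $\Gamma$.** Let $f:\mathbb Z\to\mathbb R$ have finitely many nonzero increments. The sequence $(q*f)_j=\sum_iq_{j-i}(f_i-f_j)$ is $O(\langle j\rangle^{-1-2H})$ and has sum zero. Put $V_f=W(q*f)$. The spectral formula gives $\mathbb E[V_f(W_j-W_{j-1})]=f_j-f_{j-1}$. Hence
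$$\mathbb E[V_fW_j]=f_j-f_0,\qquad\mathbb EV_f^2=-\tfrac12\sum_{i,j}q_{i-j}(f_i-f_j)^2 .$$
Let $\Pi$ be the orthogonal projection onto the span of $W_1,\dots,W_N$. For vectors $f,f'$ on $\{0,\dots,N\}$ and any such extensions,
$$f^\top\Gamma f'=\mathbb E[\Pi V_f\cdot\Pi V_{f'}].$$

**Part (i).** Extending $f$ by zero gives $f^\top\Gamma f\le\|1/\mathsf s\|_\infty|f|^2$. Let $\tilde f$ be the extension by $f_0$ on the left and by $f_N$ on the right. It gives
$$f^\top\Gamma f\le C[f]^2\sum_{l\ge1}l^{-2-2H}(N+l)(l\wedge N)^{2H}\le CN[f]^2 .$$
Next, $\Omega^{-1}$ is the conditional covariance, given $W_E$, of $(-\frac12\Delta^{(2)}_jW)_{j\in O}$. If $N$ is odd, the last entry is replaced by $W_N-W_{N-1}$. This is dominated by the unconditional covariance, which is bounded because $|1-e^{\mathrm iu}|^4\mathsf s(u)$ is bounded.

**The half-line.** We use the Wiener–Hopf factorization
$$c(z)=\sum_{k\ge0}c_kz^k=(1-z)^{H+1/2}\exp\Big(-\frac{\mu_0}2-\sum_{k\ge1}\mu_kz^k\Big),\qquad|c(e^{\mathrm iu})|^2=\frac1{\mathsf s(u)}.$$
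For $t>1$, the sequences that are $O(\langle k\rangle^{-t})$ form a Banach algebra under convolution. Hence $|c_k|\le C\langle k\rangle^{-H-3/2}$. Also $\sum c_k=0$, and $\sum kc_k=0$ if $H>1/2$.

Put $\iota_k=\sum_{l\ge0}c_lW_{k+l}$. The function $(z-1)/c(z)$ belongs to the Hardy space of the disc, so
$$\mathbb E[(W_{i+1}-W_i)\iota_k]=\frac1{2\pi}\int_{-\pi}^\pi e^{\mathrm i(i-k)u}\,\frac{e^{\mathrm iu}-1}{c(e^{\mathrm iu})}\,du=0\qquad(i>k).$$
Thus $\Pi\iota_k=0$ for $k<0$. Let $\mathbf 1_j$ be the indicator of a site $j\in\{0,\dots,N\}$. Comparing Fourier transforms gives $V_{\mathbf 1_j}=\sum_{k\le j}c_{j-k}\iota_k$. Therefore $\Pi V_{\mathbf 1_j}=\Pi V_j^+$, where
$$V_j^+=\sum_{k=0}^jc_{j-k}\iota_k=\sum_{i\ge0}\Gamma^+_{ij}W_i,\qquad\Gamma^+_{ij}=\sum_{k=0}^{i\wedge j}c_{i-k}c_{j-k}.$$
We have $\sum_i\Gamma^+_{ij}=0$, and $\sum_ii\,\Gamma^+_{ij}=0$ if $H>1/2$. Since $\Gamma^+_{ij}=q_{i-j}-\sum_{k\ge1}c_{i+k}c_{j+k}$,
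$$|\Gamma^+_{ij}|\le C\langle i-j\rangle^{-2-2H}+C\langle i\wedge j\rangle^{-H-1/2}\langle i\vee j\rangle^{-H-3/2}.\tag{4.1}$$

By time reversal, we may assume from now on that $j\le N/2$. Then
$$\|(1-\Pi)V_j^+\|_{L^2}\le\sum_{i>N}|\Gamma^+_{ij}|(i-N)^H\le C\langle j\rangle^{-H-1/2}N^{-1/2}.$$
Similarly,
$$\begin{aligned}\|(1-\Pi)V_{\tilde f}\|_{L^2}&\le\sum_{l\ge1}l^H\big(|(q*\tilde f)_{-l}|+|(q*\tilde f)_{N+l}|\big)\\&\le C[f]\sum_{i,l\ge1}\frac{l^H(i\wedge N)^H}{(i+l)^{2+2H}}\le C[f]\log N .\end{aligned}$$
Now $(\Gamma f)_j=\mathbb E[V_j^+V_{\tilde f}]-\mathbb E[(1-\Pi)V_j^+\cdot(1-\Pi)V_{\tilde f}]$. We obtain
$$\Big|(\Gamma f)_j-\sum_{i\ge0}\Gamma^+_{ij}(\tilde f_i-f_j)\Big|\le C\langle j\rangle^{-H-1/2}N^{-1/2}[f]\log N.\tag{4.2}$$

**Part (ii).** If $[f]_j\le1$, then $[f]\le N^H$ and $|\tilde f_i-f_j|\le(|i-j|\wedge N)^{2H}$. By (4.1) and (4.2), we may take
$$\kappa_j=C+C\langle j\rangle^{-H-1/2}N^{(H-1/2)_+}\log N .$$
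Since $H<1$, these numbers satisfy $\sum_j\kappa_j^2\le CN$.

**Part (iii).** For $f=\mathbf t$, the sum in (4.2) equals $-\sum_{i>N}\Gamma^+_{ij}(i-N)$. By (4.1), this is $O(\langle j\rangle^{-H-1/2}N^{1/2-H})$. Since $[\mathbf t]=N^{1-H}$, we get $|(\Gamma\mathbf t)_j|\le C\langle j\rangle^{-H-1/2}N^{1/2-H}\log N$. Summing the squares proves the claim. ∎

### 4.2 Proof of Lemma 3.2

Call $y\in\mathbb R^{N+1}$ *regular* if $[y]<h^H\log n$ and
$$\Big|\sum_{i\in J}\big(h^{-2H}(\Delta^{(2)}_iy)^2-v_H\big)\Big|<(\log n)^2|J|^{1/2}$$
for every nonempty interval $J\subset\{1,\dots,N-1\}$.

For $y=\Psi_\sigma(x)=(B_{ih})_i$, each such sum lies in the second Wiener chaos and has variance at most $C|J|$. Variables in that chaos have exponential tails, so $y$ is regular with probability $1-O(n^{-1})$. Also $|I|\ge e^{-R}|B_{Nh}|\ge w$ with probability $1-O(w)$. We work on these two events.

Fix a sequence in $\Sigma$ that is dense for locally uniform convergence. Let $\hat\sigma$ be its first term for which $y'=\Psi_{\hat\sigma}(x)$ is regular, and put $\hat\sigma=1$ if there is none. Regularity is an open condition, so on our event such a term exists.

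Let $M=\max_I|\theta|$. On an interval of length $3w$, the function $\theta$ differs from a polynomial of degree less than $s$ by $O(w^s)$ in supremum norm and by $O(w^{s-a})$ in $a$-Hölder seminorm. Take intervals whose middle third lies in $I$, and use the equivalence of norms on these polynomials. This gives
$$|\theta(z)|\le C(M+w^s),\qquad|\theta(z)-\theta(z')|\le C(M+w^s)\,w^{-a}|z-z'|^a\qquad(z,z'\in I^+).\tag{4.3}$$
It remains to prove that $M\lesssim w^s$. We may assume that $M\ge w^s$.

Let $|\theta(z^*)|=M$ with $z^*\in I$, and put $\nu=\lfloor w^{-2s}(\log n)^{-2/H}\rfloor$. Then $\nu$ exceeds a positive power of $n$, and $(h\nu)^H\le w(\log n)^{-2}$. Some $x_i$ lies within $Ch^H\log n$ of $z^*$. Hence there is an interval $J$ of $\nu$ indices on which $|x_i-z^*|\le Cw/\log n$. By (4.3), the numbers $\theta(x_i)$, $i\in J$, have the same sign and have modulus at least $M/2$.

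We have $y'_{i\pm1}-y'_i=\int_{y_i}^{y_{i\pm1}}e^{\theta(\Phi_\sigma(t))}\,dt$. By (4.3),
$$\big|\Delta^{(2)}_iy'-e^{\theta(x_i)}\Delta^{(2)}_iy\big|\lesssim Mh^H(h^H/w)^a .$$
Both $y$ and $y'$ are regular. Comparing their quadratic variations on $J$ gives
$$cM\nu\le\Big|\sum_{i\in J}\big(e^{2\theta(x_i)}-1\big)h^{-2H}(\Delta^{(2)}_iy)^2\Big|\lesssim\nu^{1/2}+M\nu\,(h^H/w)^a .$$
The ratio $h^H/w$ is bounded by a negative power of $n$, so the last term can be absorbed on the left. Thus $M\lesssim\nu^{-1/2}\lesssim w^s$. ∎

### 4.3 Proof of Lemma 3.5

Put $\eta_i=W_i-W_{i-1}$ for $1\le i\le N$, and $\eta_0=0$. Let $\omega$ be the difference between $(W_t)_{0\le t\le N}$ and its polygonal interpolation at the integers. Given $\omega$, the vector $\eta=(\eta_1,\dots,\eta_N)$ is Gaussian.

We claim that its conditional covariance is at least $c$ times the identity. It suffices to treat $d=1$. For $v\in\mathbb R^N$, let $\psi$ be the continuous function with $\psi(0)=0$, slope $v_i$ on $[i-1,i]$, and slope zero outside $[0,N]$. Its squared Cameron–Martin norm for two-sided fBm is
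$$C\int_{\mathbb R}|\hat v(u)|^2\,\frac{\sin^2(u/2)}{u^2}\,|u|^{2H-1}du\le C|v|^2,$$
because $1/2<H<1$. So there is a Gaussian variable $V$ with $\mathbb E[VW_t]=\psi(t)$ and $\mathbb EV^2\le C|v|^2$. It is independent of $\omega$, and $\mathbb E[V\,v^\top\eta]=|v|^2$. The Cauchy–Schwarz inequality gives $\operatorname{Var}(v^\top\eta\mid\omega)\ge c|v|^2$, as claimed.

Fix $\alpha\in(1/2,H)$. With probability $1-O(n^{-1})$, the $\alpha$-Hölder seminorm of $\omega$ is at most $n^\epsilon$ on every interval $[i-1,i]$. Condition on such an $\omega$.

The sample $x$ satisfies (3.3) with $\eta_i+e_i$ in place of $W_i-W_{i-1}$, where
$$e_i=\sigma(x_{i^\circ})^{-1}\int_{i-1}^i\Big\{h^{1-H}\big(b(X_{ht})-b(x_{i^\circ})\big)\,dt+\big(\sigma(X_{ht})-\sigma(x_{i^\circ})\big)\,dW_t\Big\}.$$
Here $dW_t=\eta_i\,dt+d\omega_t$ on $[i-1,i]$, so $e_i$ is a function of $\eta_1,\dots,\eta_i$.

Suppose that $|\eta_{i-1}|,|\eta_i|\le2n^\epsilon$. On $[i^\circ,i]$, the driving path $(ht,h^HW_t)$ then has $\alpha$-Hölder seminorm $O(h^Hn^\epsilon)=o(1)$. Under (B), the solution of a Young equation is a continuously differentiable function of its driving path in $C^\alpha$, with derivative bounded on bounded sets; see [FV10, Chapters 10–11]. Hence
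$$\|X_{h\cdot}-x_{i^\circ}\|_{C^\alpha[i-1,i]}\le Ch^Hn^\epsilon,\qquad\|\partial_{\eta_i}X_{h\cdot}\|_{C^\alpha[i-1,i]}\le Ch^H .$$
Young's inequality now gives $|e_i|+\|\partial_ie_i\|\le Ch^Hn^{2\epsilon}$.

Let $\chi$ be a smooth cutoff that equals one on the unit ball and vanishes outside the ball of radius two. Multiply $e_i$ by $\chi(n^{-\epsilon}\eta_{i-1})\chi(n^{-\epsilon}\eta_i)$. This changes $e$ with unconditional probability $O(n^{-1})$, and the last bound then holds for all $\eta$.

By Lemma 2.2 and the covariance bound, the conditional relative entropy of $\eta+e$ with respect to $\eta$ is at most $CNh^{2H}n^{4\epsilon}$. Pinsker's inequality and integration over $\omega$ complete the proof. ∎
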